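\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TL}{\mathcal{T}_{\mathrm{Lagr}}}
\newcommand{\DD}{\mathrm{c}_2}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\tto}{\rightrightarrows}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
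\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Regular PMCTs via convex atlases]{Regular Poisson manifolds of compact types via convex atlases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the structure theorem of Crainic, Fernandes and Mart\'inez Torres for regular Poisson manifolds of proper type. By that theorem, a proper integration makes the leaf space into an integral affine orbifold, whose underlying classical orbifold is good, and endows it with a symplectic gerbe. The class of the gerbe vanishes exactly when the integration comes from a proper isotropic realization. Our proof rests on the observation that an orbifold atlas with convex charts has a nerve with convex components. Over such an atlas, symplectic gerbes are classified by factor sets, as group extensions are, and the isotropic realization is a quotient by a splitting.
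\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%

This note concerns \emph{Poisson manifolds of compact types} (PMCTs), the subject of a series of papers by Crainic, Fernandes and Mart\'inez Torres \cite{CFM1,CFM2,CFM3}. Their place among Poisson manifolds is similar to that of compact Lie algebras among all Lie algebras. The second paper of the series describes the transverse geometry of regular PMCTs, and our aim is to give a short, self-contained proof of its main theorem.

A Lie groupoid $\cG\tto M$ is \emph{proper} if it is Hausdorff and $(t,s):\cG\to M\times M$ is a proper map. A Poisson manifold $(M,\pi)$ is of \emph{proper type} if it is integrated by an s-connected, proper symplectic groupoid. This is the weakest of the compactness conditions in the theory. When $\pi$ is regular, the symplectic leaves form a foliation $\cF_\pi$, and the theorem describes the leaf space
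\[ B=M/\cF_\pi. \]

\begin{theorem}[{\cite[Theorem 1.0.1]{CFM2}}]\label{thm:main}
Let $(\cG,\Omega)$ be an s-connected, proper symplectic groupoid which integrates a regular Poisson manifold $(M,\pi)$. Then:
\begin{enumerate}[(a)]
\item $\cG$ determines an orbifold atlas $\cB=\cB(\cG)$ on $B$;
\item $\Omega$ determines an integral affine structure $\Lambda$ on $\cB$, and hence a symplectic torus bundle $\cT$ over $\cB$;
\item the underlying classical orbifold of $\cB$ is good;
\item $(\cG,\Omega)$ represents a symplectic $\cT$-gerbe over $\cB$, and a complete invariant of this gerbe is its Lagrangian Dixmier--Douady class
\[ \DD(\cG,\Omega)\in H^2(\cB,\TL); \]
\item $\DD(\cG,\Omega)=0$ if and only if $\cG$ is isomorphic to $\cB_X(M,\pi)$, the $\cB$-integration relative to some proper isotropic realization $q:(X,\Omega_X)\to(M,\pi)$.
\end{enumerate}
\end{theorem}

All the terms have the meaning given to them in \cite{CFM2} and are recalled below. The results of that paper on linear variation and on measures are separate statements, which we neither use nor reprove.

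The main difficulty is in (d) and (e). The gerbe is an extension of groupoids
\[ 1\longrightarrow\cT\longrightarrow\cG\longrightarrow\cB\longrightarrow 1, \]
and one would like to treat it as an extension of groups: choose a section $\sigma$ and compare $\sigma(a)\sigma(b)$ with $\sigma(ab)$. In general there is no smooth section. For this reason \cite{CFM2} works with local sections, indexed by the embedding category of an \'etale atlas, and with the \v{C}ech cohomology of that category. Morita invariance of the class is deduced from a fusion product of extensions, and triviality is interpreted through principal bundles over orbifolds.

Our observation is that part (b) removes this difficulty. Restrict $\cB$ to a transversal whose components are \emph{convex} in integral affine coordinates. Properness then forces all the components of all the spaces of composable arrows to be convex as well (Proposition \ref{prop:convex}). So a global Lagrangian section exists, ordinary groupoid cochains compute $H^2(\cB,\TL)$, and the argument for groups applies. When the class vanishes the section can be taken to be a morphism, and $X$ is the quotient, by its image, of the space of arrows which start on the transversal. No embedding category, limit over refinements or fusion product is needed, and manifolds and orbifolds are treated at once.

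The note has four further sections and an appendix.

Section \ref{sec:orbifolds} proves (a) and (b) from one lemma on period lattices, which is used again for isotropic realizations.

Section \ref{sec:convex} introduces convex atlases. It also proves (c) by passing to integral frames, with no reference to the holonomy of $\cF_\pi$.

Section \ref{sec:gerbes} proves (d), in the strong form that $\DD$ is a bijection from the set of all symplectic gerbes onto $H^2(\cB,\TL)$.

Section \ref{sec:realizations} proves (e).

Appendix \ref{app} fixes our conventions on symplectic groupoids. Apart from the foundations of Lie and symplectic groupoids and of sheaf theory, we quote only the standard spectral sequence for the cohomology of an \'etale groupoid.

\medskip
\noindent{\bf Acknowledgments.} The theorem and the notions in it are due to Crainic, Fernandes and Mart\'inez Torres, and part (a) is a case of Moerdijk's results on regular groupoids \cite{Moe}. Section \ref{sec:orbifolds} follows the action-angle argument of Duistermaat \cite{Du} and Dazord--Delzant \cite{DaDe}, as \cite{CFM2} does. Goodness of orbifolds with a locally homogeneous structure goes back to Thurston \cite{Th}, and the integral frame bundle is mentioned, although not used, in \cite[Appendix B]{CFM2}. Groupoid extensions were classified by Moerdijk \cite{Moe} and Tu \cite{Tu}. Lupercio and Uribe \cite{LU1,LU2} describe $S^1$-gerbes by cocycles on atlases whose nerve has contractible components, relying on the good covers that Moerdijk and Pronk \cite{MP} obtain from triangulations. Convexity replaces triangulations here, and Proposition \ref{prop:convex} is an orbifold relative of the familiar fact that two overlapping convex sets develop injectively (see e.g.\ \cite{Ca}). The closest later work is that of Mol \cite{Mol}, who generalizes (e) to multiplicity-free actions by means of local sections. For a compact group with abelian Lie algebra and an invariant convex polytope, he identifies $\DD$ with the class of a group extension, which may be viewed as a one-chart precursor of our description.

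%%%%%%%%%%%%%%%%%%%%%%%%
\section{PMCTs and integral affine orbifolds}\label{sec:orbifolds}
%%%%%%%%%%%%%%%%%%%%%%%%

The identity components of the isotropy groups of $\cG$ are tori. In this section we show that they form a smooth bundle. Its lattice is the integral affine structure, and the quotient of $\cG$ by it is the orbifold atlas.

Throughout, $r$ is the codimension of the foliation under discussion and $\nu^*$ is its conormal bundle. For a regular Poisson structure, $\nu^*=\Ker\pi^\sharp$.

\subsection{Orbifolds and transversals}
An {\bf orbifold atlas} on a space $B$ is a proper Lie groupoid $\cE\tto M$ with discrete isotropy groups and orbit space $B$. Its orbits foliate $M$, and $(t,s)$ is an immersion. An arrow $e:x\to y$ acts on $\xi\in\nu_x^*$ by the rule
\begin{equation}\label{eq:action}
t^*(e\cdot\xi)=s^*\xi\quad\text{in }T_e^*\cE .
\end{equation}
The pairs $(e\cdot\xi,-\xi)$ make up the conormal space of the immersion $(t,s)$ at $e$.

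Let $\cH\tto M$ be a Lie groupoid whose orbits have codimension $r$. A {\bf transversal} is an immersion $T\to M$ of an $r$-dimensional manifold which is transverse to the orbits and meets all of them. It need not be injective, so the disjoint union of two transversals is a transversal. We write
\[ \cH_T=T\times_M\cH\times_M T,\qquad P_T=\cH\times_M T \]
for the restriction of $\cH$ to $T$ and for the space of arrows starting on $T$. Then $t:P_T\to M$ is a surjective submersion and $P_T$ is a Morita bibundle between $\cH$ and $\cH_T$. For an orbifold atlas $\cE$, the groupoid $\cE_T$ is proper and \'etale. We refer to \cite{MM} for these notions. We also recall that the quotient of a manifold by a free action of a proper groupoid is a Hausdorff manifold.

An {\bf integral affine structure} on $\cE$ is an $\cE$-invariant bundle of lattices $\Lambda\subset\nu^*$ which is locally spanned by $r$ closed 1-forms. On a transversal we have $\nu^*|_T=T^*T$, and local primitives of a basis of $\Lambda$ are called {\bf integral affine coordinates}. In such coordinates the germs $t\circ s^{-1}$ defined by the arrows of $\cE_T$ have differentials in $\GL_r(\Z)$. They are therefore germs of elements of
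\[ \Aff_\Z(\R^r)=\GL_r(\Z)\ltimes\R^r. \]

Since the sections of $\Lambda$ are closed, the canonical 2-form of $T^*M$ induces a closed 2-form $\omega_\cT$ on the torus bundle $\cT=\nu^*/\Lambda$. We choose its sign so that $\alpha^*\omega_\cT=\d\alpha$ for local sections $\alpha$ of $\nu^*$. This form is multiplicative for fiberwise addition, invariant under $\cE$, and symplectic over any transversal.

\subsection{Period lattices}
Let $(M,\pi)$ be a regular Poisson manifold. Given a map $\mu$ from a symplectic manifold $(Z,\Omega_Z)$ to $M$ and a covector $\xi\in T^*_{\mu(z)}M$, define $V_\xi\in T_zZ$ by
\begin{equation}\label{eq:V}
i_{V_\xi}\Omega_Z=\mu^*\xi .
\end{equation}
The map $\mu$ is Poisson when $\d\mu(V_\xi)=\pi^\sharp\xi$ for all $\xi$.

\begin{lemma}\label{lem:lattice}
Suppose that $\mu$ is a submersion and that the bundle of groups $\nu^*$ acts on $Z$ along $\mu$, with generators $V_\xi$. Suppose also that some proper smooth map $F$ defined on $Z$ has $\Ker\d F=\{V_\xi:\xi\in\nu^*\}$. Let $z$ be a local section of $\mu$. Then the stabilizers $\Lambda_x\subset\nu_x^*$ of the points $z(x)$ form a bundle of lattices, locally spanned by $r$ closed 1-forms. Moreover, for every local section $\alpha$ of $\nu^*$,
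\begin{equation}\label{eq:shift}
(\alpha\cdot z)^*\Omega_Z=\d\alpha+z^*\Omega_Z .
\end{equation}
\end{lemma}

\begin{proof}
The map $\xi\mapsto V_\xi$ is injective, so $F$ has constant rank and the orbits are the components of its fibers. They are compact, so each $\Lambda_x$ is a lattice.

Fix $\xi_0\in\Lambda_x$. Choose an $\R^r$-valued function $h$ near $z(x)$ which restricts to a chart of the orbit. Then $(F,h)$ is an immersion at $z(x)$, hence injective nearby. As $F$ is invariant, a covector $\xi\in\nu_y^*$ close to $\xi_0$ lies in $\Lambda$ if and only if $h(\xi\cdot z(y))=h(z(y))$. By the implicit function theorem, $\Lambda$ is the graph of a smooth section near $\xi_0$. A basis of $\Lambda_x$ thus extends to a smooth lattice $\Lambda'\subset\Lambda$ near $x$. The set $\Lambda/\Lambda'$ is closed in the torus bundle $\nu^*/\Lambda'$, and the zero section is open in it, by the case $\xi_0=0$. Its non-zero elements therefore project to a closed set which misses $x$. Hence $\Lambda=\Lambda'$ near $x$.

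The flow $\phi_\tau$ of $V_\alpha$ preserves $\mu$, and the Lie derivative of $\Omega_Z$ along $V_\alpha$ is $\mu^*\d\alpha$. So $\phi_1^*\Omega_Z=\Omega_Z+\mu^*\d\alpha$, which pulls back under $z$ to \eqref{eq:shift}. If $\alpha$ is a section of $\Lambda$, then $\alpha\cdot z=z$, and so $\d\alpha=0$.
\end{proof}

\subsection{The leaf space of a proper integration}

\begin{proof}[Proof of Theorem \ref{thm:main} (a) and (b)]
The isotropy group $\cG_x$ has the abelian Lie algebra $\nu_x^*$, so $\nu^*$ acts on $\cG$ along $t$ by $\xi\cdot g=\exp(\xi)g$. The generators are the right-invariant vector fields $V_\xi$ (Appendix \ref{app}). Apply Lemma \ref{lem:lattice} with $\mu=t$, $F=(t,s)$ and $z$ the unit section. It shows that $\Lambda=\Ker(\exp)$ is a bundle of lattices, locally spanned by closed forms.

Thus $\exp$ embeds $\cT=\nu^*/\Lambda$ in $\cG$ as the normal subgroupoid $\bigcup_x\cG_x^0$. Over an open set where $\Lambda$ is trivial, left multiplication by $\cT$ is a free action of a compact torus. Hence $\cB=\cG/\cT$ is a Hausdorff Lie groupoid, and $\cG\to\cB$, $g\mapsto[g]$, is a principal $\cT$-bundle. The groupoid $\cB$ is proper because $\cG$ is. Its isotropy groups $\cG_x/\cG_x^0$ are finite, and its orbits are the symplectic leaves because $\cG$ is s-connected. This proves (a).

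By \eqref{eq:Ad}, the action \eqref{eq:action} of $[g]$ on $\nu^*$ is $\Ad_g$, which preserves $\Ker(\exp)$. This proves (b).
\end{proof}

We record that
\begin{equation}\label{eq:central}
\Omega|_\cT=\omega_\cT,\qquad g\lambda g^{-1}=[g]\cdot\lambda\quad(\lambda\in\cT_{s(g)}).
\end{equation}
The second identity was just shown. In the first, both forms contract a vertical vector $\xi$ to the pull-back of $\xi$, by \eqref{eq:V}, and they agree on local sections, by \eqref{eq:shift}.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convex atlases}\label{sec:convex}
%%%%%%%%%%%%%%%%%%%%%%%%

In this section $(\cE,\Lambda)$ is any integral affine orbifold. We draw two consequences from the fact that an affine map is determined by its germ at a point.

\subsection{The nerve of a convex atlas}

\begin{definition}
A transversal $T$ is {\bf convex} if each of its components is identified, by integral affine coordinates, with a convex open subset of $\R^r$. We then call $\cC=\cE_T$ a {\bf convex atlas}.
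\end{definition}

The disjoint union of countably many coordinate balls covering a given transversal is a convex transversal, and the balls may be taken as small as we wish. The disjoint union of two convex transversals is again convex.

Let $\cC^{(n)}$ be the manifold of strings of $n$ composable arrows $x_0\leftarrow\dots\leftarrow x_n$, so that $\cC^{(0)}=T$ and $\cC^{(1)}=\cC$. The vertex maps $v_j:\cC^{(n)}\to T$, which send a string to $x_j$, are local diffeomorphisms.

\begin{proposition}\label{prop:convex}
If $\cC$ is a convex atlas, then $v_0$ maps each component of each $\cC^{(n)}$ diffeomorphically onto a convex open set.
\end{proposition}

\begin{proof}
Let $K$ be a component, and let $T_j\subset\R^r$ be the component of $T$ containing $v_j(K)$. Near each point of $K$ we have $v_j=A_j\circ v_0$ for a unique $A_j\in\Aff_\Z(\R^r)$. As $K$ is connected, $A_j$ does not depend on the point. So $v_0$ is a local diffeomorphism from $K$ to the convex open set
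\[ W=T_0\cap A_1^{-1}(T_1)\cap\dots\cap A_n^{-1}(T_n). \]
The preimage in $K$ of a compact set $D\subset W$ is
\[ K\cap(v_0,\dots,v_n)^{-1}(D\times A_1D\times\dots\times A_nD), \]
which is compact because $\cC$ is proper. Thus $v_0:K\to W$ is a proper local diffeomorphism, hence a covering. Since $W$ is simply connected, it is a diffeomorphism.
\end{proof}

\begin{example}
The charts need not be small: the circle $\R/\Z$ has the convex atlas $\Z\ltimes\R$. Properness, however, is essential. Gluing two discs along an open annulus defines an \'etale groupoid which has that annulus as a component.
\end{example}

\subsection{Integral frames}
The germs $t\circ s^{-1}$ of the arrows of $\cC$ form an effective \'etale groupoid $\cC^{\eff}\tto T$, which is an atlas of the {\bf underlying classical orbifold}. That orbifold is {\bf good} if $\cC^{\eff}$ is Morita equivalent to the groupoid of a proper, effective action of a discrete group on a manifold.

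\begin{proof}[Proof of Theorem \ref{thm:main} (c)]
Put $\Gamma=\GL_r(\Z)$. A germ $a\in\cC^{\eff}$ is determined by its source, its target and its linear part $L(a)\in\Gamma$. It follows that $\cC^{\eff}$ is Hausdorff, and it is proper because it is a continuous image of $\cC$. It also follows that the action
\[ a\cdot(s(a),\gamma)=(t(a),L(a)\gamma) \]
on the space $T\times\Gamma$ of integral frames is free. Let $N$ be the quotient manifold. Right multiplication by $\Gamma$ commutes with this action and is principal over $T$. So $T\times\Gamma$ is a Morita bibundle between $\cC^{\eff}$ and $N\rtimes\Gamma$. Properness and effectiveness are Morita invariants of \'etale groupoids, so $\Gamma$ acts properly and effectively on $N$. If $B$ is connected, one may replace $N$ by one of its components and $\Gamma$ by the stabilizer of that component.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symplectic gerbes}\label{sec:gerbes}
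%%%%%%%%%%%%%%%%%%%%%%%%

We now fix an integral affine orbifold $(\cB,\Lambda)$, with torus bundle $\cT$. The goal of this section is the following classification.

\begin{theorem}\label{thm:gerbes}
The Lagrangian Dixmier--Douady class is a bijection from the set of symplectic $\cT$-gerbes over $\cB$ onto $H^2(\cB,\TL)$.
\end{theorem}

\subsection{Symplectic extensions}
We recall the definitions of \cite[Section 9]{CFM2}. An {\bf atlas of $\cB$} is an orbifold atlas $\cE$ with a specified Morita equivalence to $\cB$. The equivalence transports $\Lambda$, and hence $(\cT,\omega_\cT)$, to $\cE$, and we keep the same names for them. Two atlases $\cE_i\tto M_i$ are related by the composite bibundle $Q$. Reading the points of $Q$ as arrows from $M_2$ to $M_1$, we obtain an atlas
\[ \cE_1\sqcup Q\sqcup Q^{-1}\sqcup\cE_2\tto M_1\sqcup M_2, \]
which we call their {\bf union}. Its components may have different dimensions.

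\begin{definition}
An {\bf extension} over an atlas $\cE$ is a symplectic groupoid $(\cH,\Omega)$, not necessarily s-connected, with an exact sequence of Lie groupoids
\[ 1\longrightarrow\cT\longrightarrow\cH\longrightarrow\cE\longrightarrow1 \]
for which \eqref{eq:central} holds. A {\bf Morita equivalence} of extensions $\cH_1$ and $\cH_2$ is a symplectic Morita bibundle $P$ with an equivariant map $P\to Q$, $p\mapsto[p]$, which is a principal bundle for both torus actions and satisfies $p\lambda=([p]\cdot\lambda)p$. A {\bf symplectic $\cT$-gerbe} is a Morita equivalence class of extensions.
\end{definition}

Equivalences are composed in the same way as symplectic bibundles \cite{Xu}. We use two simple facts about them.
\begin{enumerate}[(i)]
\item For a transversal $T$, the restriction $\cH_T$ is an extension over $\cE_T$, and $P_T$ is a Morita equivalence between $\cH$ and $\cH_T$. The only point to check is that the forms are non-degenerate, which is Lemma \ref{lem:transversal}.
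\item A Morita equivalence $P$ yields an extension $\cH_1\sqcup P\sqcup P^{-1}\sqcup\cH_2$ over the union of the atlases, where $P^{-1}$ carries the opposite form. The form is multiplicative because each new product is a rearrangement of one of the two symplectic actions on $P$.
\end{enumerate}

\subsection{Lagrangian cochains}
On an \'etale atlas, the local Lagrangian sections of $\cT$ form an equivariant sheaf $\TL$. The groups $H^\bullet(\cB,\TL)$ are the derived functors of invariant sections, applied to this sheaf. The groups obtained from two \'etale atlases are identified by the restriction isomorphisms from their union.

Let $\cC$ be a convex atlas of $\cB$. A {\bf Lagrangian $n$-cochain} is a smooth map $c:\cC^{(n)}\to\cT$ which covers $v_0$ and satisfies $c^*\omega_\cT=0$. In other words, it is a global section of $v_0^{-1}\TL$. These cochains form a complex under the usual groupoid differential. In low degrees,
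\begin{align*}
\delta\lambda(a,b)&=a\cdot\lambda(b)-\lambda(ab)+\lambda(a),\\
\delta c(a,b,e)&=a\cdot c(b,e)-c(ab,e)+c(a,be)-c(a,b).
\end{align*}
Proposition \ref{prop:convex} enters the proof through the next two lemmas.

\begin{lemma}\label{lem:leray}
The Lagrangian cochains of a convex atlas compute $H^\bullet(\cB,\TL)$. The identification is compatible with restriction from a convex transversal $T\sqcup T'$ to a convex transversal $T$.
\end{lemma}

\begin{proof}
For an \'etale groupoid $\cC$ and an equivariant abelian sheaf $\cS$, the double complex of cochains with values in an injective resolution gives a natural spectral sequence
\[ E_1^{n,k}=H^k(\cC^{(n)},v_0^{-1}\cS)\ \Longrightarrow\ H^{n+k}(\cC,\cS), \]
whose row $k=0$ is the cochain complex of $\cS$ \cite[2.7]{CM}. By Proposition \ref{prop:convex}, it suffices to show that $\TL$ is acyclic on a convex open set. There, the Poincar\'e lemma gives an exact sequence of sheaves
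\[ 0\longrightarrow\R\oplus\Z^r\longrightarrow C^\infty\overset{\d}{\longrightarrow}\TL\longrightarrow0, \]
whose first term consists of the affine functions with integral linear part. This term is acyclic because it is a constant sheaf on a contractible manifold, and $C^\infty$ is acyclic because it is fine.
\end{proof}

\begin{lemma}\label{lem:section}
Let $Y\to\cC^{(n)}$ be a principal $v_0^*\cT$-bundle, with a closed 2-form $\Omega_Y$ for which the action is multiplicative in the sense of \eqref{eq:mult}. Then $Y$ has a global section on which $\Omega_Y$ vanishes.
\end{lemma}

\begin{proof}
The components of the base are contractible, so there are a section $y$ and a 1-form $\alpha$ with $y^*\Omega_Y=\d\alpha$. Since $v_0$ is a local diffeomorphism, $\alpha$ defines a section of $v_0^*\cT$, with $\alpha^*\omega_\cT=\d\alpha$. Take $(-\alpha)\cdot y$.
\end{proof}

\subsection{The Lagrangian Dixmier--Douady class}
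Let $\cH$ be an extension over a convex atlas $\cC$. By Lemma \ref{lem:section}, it has a Lagrangian section $\sigma:\cC\to\cH$. The {\bf factor set} of $\sigma$ is the map $c:\cC^{(2)}\to\cT$ defined by
\begin{equation}\label{eq:factor}
\sigma(a)\sigma(b)=c(a,b)\,\sigma(ab).
\end{equation}

\begin{proposition}\label{prop:schreier}
The assignment $\cH\mapsto[c]$ is a bijection from the isomorphism classes of extensions over $\cC$ onto $H^2(\cB,\TL)$. Moreover, $[c]=0$ if and only if some Lagrangian section is a morphism of groupoids.
\end{proposition}

\begin{proof}
The cochain $c$ is Lagrangian by \eqref{eq:mult}, and it is a cocycle by associativity. Again by \eqref{eq:mult}, the Lagrangian sections are exactly the products $\lambda\sigma$, where $\lambda$ is a Lagrangian 1-cochain. The factor set of $\lambda\sigma$ is $c+\delta\lambda$. So the factor sets of $\cH$ fill exactly one cohomology class, which lies in $H^2(\cB,\TL)$ by Lemma \ref{lem:leray}. This also proves the last assertion.

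The map $(\lambda,a)\mapsto\lambda\sigma(a)$ identifies $\cH$ with $\cT\times_T\cC$, equipped with
\begin{equation}\label{eq:model}
(\lambda,a)(\lambda',b)=(\lambda+a\cdot\lambda'+c(a,b),\,ab),\qquad \Omega=\pr_1^*\omega_\cT,
\end{equation}
and with the inclusion $\lambda\mapsto(\lambda-c(1_x,1_x),1_x)$ of $\cT_x$. So $c$ determines $\cH$, which gives injectivity.

For any Lagrangian cocycle $c$, these formulas define an exact sequence of Lie groupoids, as they do for groups. The form is symplectic because $\pr_1$ is a local diffeomorphism. It is multiplicative, and restricts to $\omega_\cT$, because $\omega_\cT$ is multiplicative and $\cC$-invariant and $c^*\omega_\cT=0$. This gives surjectivity.
\end{proof}

\begin{definition}
Let $(\cH,\Omega)$ be an extension over an arbitrary atlas. Its {\bf Lagrangian Dixmier--Douady class} $\DD(\cH,\Omega)$ is the class $[c]$ of $\cH_T$, where $T$ is any convex transversal.
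\end{definition}

The class does not depend on $T$. Indeed, given another convex transversal $T'$, a factor set over $T\sqcup T'$ restricts to factor sets over $T$ and over $T'$, and Lemma \ref{lem:leray} applies. It is the class of \cite{CFM2}, which is defined by the same formula \eqref{eq:factor} for local Lagrangian lifts of bisections: one may take all the lifts to be restrictions of $\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:gerbes}]
Let $\cH_1$ and $\cH_2$ be extensions over atlases $\cE_1$ and $\cE_2$. Suppose that they are Morita equivalent. A convex transversal of either atlas is also a convex transversal of the union, so both extensions have the same class as the extension in (ii). Hence $\DD$ is defined on gerbes. It is surjective by Proposition \ref{prop:schreier}.

For injectivity, choose a convex transversal $T\to M_2$ whose components are small enough for it to lift along the surjective submersion $s:Q\to M_2$, say to $u:T\to Q$. By \eqref{eq:action} in the union, $t\circ u:T\to M_1$ is a transversal which induces the same lattice on $T$. Conjugation by $u$ identifies the convex atlases $(\cE_2)_T$ and $(\cE_1)_T$. If the classes of $\cH_1$ and $\cH_2$ agree, then (i) and Proposition \ref{prop:schreier} give
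\[ \cH_1\simeq(\cH_1)_T\cong(\cH_2)_T\simeq\cH_2. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (d)]
By \eqref{eq:central}, $(\cG,\Omega)$ is an extension over $\cB(\cG)$. Now apply Theorem \ref{thm:gerbes}.
\end{proof}

\begin{remark}
It follows that every gerbe has a representative over any given convex atlas $\cC$, unique up to isomorphism. Over $\cC$ the fusion product is the Baer sum $(\cH_1\times_\cC\cH_2)/\{(\lambda,-\lambda)\}$, with the form induced by $\Omega_1\oplus\Omega_2$. The Lagrangian section $[\sigma_1,\sigma_2]$ has as factor set the sum of those of $\sigma_1$ and $\sigma_2$. So $\DD$ is an isomorphism of groups.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Isotropic realizations and splittings}\label{sec:realizations}
%%%%%%%%%%%%%%%%%%%%%%%%

We return to the integration $(\cG,\Omega)$ of Theorem \ref{thm:main}, with $\cB=\cG/\cT$. Fix a convex transversal $T$ and put $\cC=\cB_T$. A {\bf Lagrangian splitting} is a Lagrangian section $\sigma:\cC\to\cG_T$ which is a morphism of groupoids. By Proposition \ref{prop:schreier}, one exists if and only if $\DD(\cG,\Omega)=0$. So Theorem \ref{thm:main} (e) is equivalent to the following statement.

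\begin{theorem}\label{thm:splitting}
There is a Lagrangian splitting if and only if $\cG\cong\cB_X(M,\pi)$, as symplectic groupoids over $M$, for some proper isotropic realization $X$.
\end{theorem}

\subsection{The integration relative to a realization}
A {\bf proper isotropic realization} is a proper, surjective Poisson submersion $q:(X,\Omega_X)\to(M,\pi)$ from a symplectic manifold, with connected isotropic fibers. For completeness we construct $\cB_X(M,\pi)$ and check that it is a symplectic integration.

The symplectic orthogonal of $\Ker\d q$ consists of the vectors $V_\xi$, and it contains $\Ker\d q$. As $\d q(V_\xi)=\pi^\sharp\xi$, we get $\Ker\d q=\{V_\xi:\xi\in\nu^*\}$. Locally $\nu^*$ is spanned by differentials of Casimirs, whose pull-backs Poisson commute. The fibers are compact and connected, so the $V_\xi$ generate an action of $\nu^*$ which is transitive on each fiber. By Lemma \ref{lem:lattice}, with $F=\mu=q$, the stabilizers form a lattice $\Lambda_X$, locally spanned by closed forms. Thus $X$ is a principal bundle for $\cT_X=\nu^*/\Lambda_X$.

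A closed section of $\nu^*$ is locally $\d f$ for a Casimir $f$, and $f\circ t=f\circ s$ near the units of $\cB$. So the arrows near the units preserve $\Lambda_X$. They generate $\cB$, which is s-connected, and hence $\cB$ acts on $\cT_X$.

Let $Y=X\times_M\cB\times_M X$ be the space of triples $(v,b,u)$ with $b:q(u)\to q(v)$. The {\bf $\cB$-integration relative to $X$} is the Lie groupoid
\[ \cB_X(M,\pi)=Y/\cT_X\tto M,\qquad \lambda\cdot(v,b,u)=((b\cdot\lambda)v,\,b,\,\lambda u), \]
with product $[w,b',v][v,b,u]=[w,b'b,u]$ and with the 2-form induced by
\[ \widetilde\Omega=\pr_1^*\Omega_X-\pr_3^*\Omega_X. \]

To see that this form descends, note that $Y$ is immersed in $(X\times X,\Omega_X\oplus-\Omega_X)$. By \eqref{eq:action}, its conormal space consists of the pairs $(q^*(b\cdot\xi),-q^*\xi)$ with $\xi\in\nu^*$. Its symplectic orthogonal therefore consists of the vectors $(V_{b\cdot\xi},V_\xi)$, which form the tangent space of the $\cT_X$-orbit. So $\widetilde\Omega$ descends to a symplectic form, which is multiplicative by the formula for the product. Finally, for $\eta\in T^*_{q(v)}M$ the vector $(V_\eta,0)$ is tangent to $Y$, contracts $\widetilde\Omega$ to $\pr_1^*q^*\eta$, and projects to $\pi^\sharp\eta$. Hence the target map is Poisson, and $\cB_X(M,\pi)$ integrates $(M,\pi)$.

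\subsection{From splittings to realizations and back}

\begin{proof}[Proof of Theorem \ref{thm:splitting}]
Let $\sigma$ be a Lagrangian splitting. The proper \'etale groupoid $\cC$ acts freely on $P_T=\cG\times_M T$ by $p\cdot a=p\,\sigma(a)$. Set
\[ X=P_T/\cC,\qquad q([p])=t(p). \]
The manifold $P_T$ is symplectic by Lemma \ref{lem:transversal}. The action preserves its form, by \eqref{eq:mult} and $\sigma^*\Omega=0$. So $X$ has a symplectic form $\Omega_X$ for which $P_T\to X$ is a local symplectomorphism. By the same lemma, $q$ is a surjective Poisson submersion. Left multiplication descends to a symplectic action of $\cG$ on $X$, with generators $V_\xi$.

If $p,p'\in P_T$ have the same target, then $p^{-1}p'\in\cG_T$ is uniquely of the form $\lambda\sigma(a)$, and
\[ p'=(p\lambda p^{-1})\,p\,\sigma(a). \]
So $\cT$ acts simply transitively on the fibers of $q$, and $X$ is a principal $\cT$-bundle. In particular $q$ is proper and its fibers are connected. They are isotropic, because their tangent vectors are of the form $V_\xi$ and $i_{V_\xi}\Omega_X=q^*\xi$. Thus $X$ is a proper isotropic realization, with $\cT_X=\cT$. Consider the map
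\[ \cG\times_M X\longrightarrow Y,\qquad (g,u)\longmapsto(gu,[g],u). \]
It is a morphism of principal $\cT$-bundles over $\cB\times_M X$, hence a diffeomorphism. It pulls $\widetilde\Omega$ back to $\pr_1^*\Omega$, since the action is symplectic. By \eqref{eq:central}, it carries the action $\lambda\cdot(g,u)=(g,\lambda u)$ to the action which defines $\cB_X(M,\pi)$. It therefore induces a symplectomorphism $\cG\to\cB_X(M,\pi)$. This preserves products, because $[hgu,[h],gu]\,[gu,[g],u]=[hgu,[hg],u]$.

Conversely, suppose that $\cG\cong\cB_X(M,\pi)$. The groupoid $\cB_X(M,\pi)$ acts on $X$ by $[v,b,u]\cdot u=v$, and the action is symplectic by the definition of $\widetilde\Omega$. The identity component of its isotropy group at $x$ consists of the arrows $[v,1_x,u]$, and it acts simply transitively on $q^{-1}(x)$. So $\cG$ acts symplectically on $X$, and $X$ is a principal bundle for $\cT\subset\cG$. By Lemma \ref{lem:section}, the bundle $X\times_M T\to T$ has a section $u$ with $u^*\Omega_X=0$. Each $a\in\cC$ has exactly one lift $\sigma(a)\in\cG_T$ such that
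\[ \sigma(a)\cdot u(s(a))=u(t(a)). \]
The section $\sigma$ is smooth because the bundle is principal, and it is a morphism by uniqueness. Pulling back $\Omega_X$ by both sides of this equation gives $\sigma^*\Omega=0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symplectic groupoids and transversals}\label{app}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Conventions}
Manifolds are Hausdorff and second countable, and the product $gh$ is defined when $s(g)=t(h)$. A 2-form $\Omega$ on a Lie groupoid $\cH\tto M$ is {\bf multiplicative} if
\begin{equation}\label{eq:mult}
(gh)^*\Omega=g^*\Omega+h^*\Omega
\end{equation}
for all pointwise composable smooth maps $g,h$ from a manifold to $\cH$. Then $\Omega$ vanishes on the units and changes sign under inversion. An action on a manifold with a 2-form is multiplicative if the same formula holds with one factor taking values in that manifold. When the forms are symplectic, one speaks of {\bf symplectic groupoids} and {\bf symplectic actions}. A Morita bibundle is symplectic if both of its actions are.

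We use the following basic properties of a symplectic groupoid \cite{CDW}. Its base has a unique Poisson structure for which $t$ is Poisson, and $s$ is then anti-Poisson. The symplectic leaves are the components of the orbits. For $\mu=t$, the vector fields $V_\alpha$ of \eqref{eq:V} are exactly the right-invariant ones, and this identifies the Lie algebroid with $T^*M$. In the regular case the isotropy Lie algebra at $x$ is therefore $\nu_x^*$, which is abelian because it is spanned by differentials of local Casimirs.

Let $g$ be an arrow and let $\xi\in\nu^*_{s(g)}$. Applying inversion to \eqref{eq:V} at $g^{-1}$ shows that the left translate of $\xi$ to $g$ contracts $\Omega$ to $s^*\xi$. This vector is also the right translate of $\Ad_g\xi$. Hence
\begin{equation}\label{eq:Ad}
t^*(\Ad_g\xi)=s^*\xi\quad\text{in }T_g^*\cH .
\end{equation}

\subsection{Restriction to a transversal}

\begin{lemma}\label{lem:transversal}
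Let $(\cH,\Omega)$ be a symplectic groupoid over a regular Poisson manifold, and let $T$ be a transversal. Then $\Omega$ pulls back to symplectic forms on $P_T$ and on $\cH_T$, and $t:P_T\to M$ is Poisson.
\end{lemma}

\begin{proof}
Let $\mu:Z\to M$ be a Poisson or anti-Poisson submersion from a symplectic manifold. The symplectic orthogonal of $Z\times_M T$ consists of the vectors $V_\xi$ with $\xi$ conormal to $T$. If such a vector is tangent to $Z\times_M T$, then $\pi^\sharp\xi$ is tangent both to $T$ and to a leaf, so it vanishes. Then $\xi$ is conormal to both, so $\xi=0$. Hence $Z\times_M T$ is symplectic.

Taking $\mu=s:\cH\to M$, we see that $P_T$ is symplectic. The right-invariant vector fields are tangent to $P_T$ and still satisfy \eqref{eq:V} there for the map $t$, so $t:P_T\to M$ is Poisson. Taking this map as $\mu$, we see that $\cH_T$ is symplectic.
\end{proof}

\end{document}
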